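# Thermodynamics of a trapped dipolar Fermi gas beyond Hartree-Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the grand potential of a polarized dipolar Fermi gas through second order in the interaction, at every temperature and in any harmonic trap. The result contains a correlation term that Hartree-Fock theory omits, and it gives all virial coefficients to this order. We show that correlations outweigh exchange at every temperature. They reverse the sign of the entropy shift of the uniform gas at both low and high temperature, and they supply most of the anisotropy of the pair correlation function. We also prove that adiabatic flattening of the trap lowers the temperature but also lowers the peak phase-space density. This holds at every temperature, to first order in any trap and at all stable couplings in the extreme geometries of Hartree theory.

## I. Introduction

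Dipolar Fermi gases are now studied in the degenerate regime. Fermi surface deformation has been seen with erbium atoms [1] and with microwave-shielded molecules [2], and a molecular gas has reached the Pauli-blocked regime [3]. Interpreting such experiments requires an equation of state at finite temperature.

The standard tool is semiclassical Hartree-Fock (HF) theory. Endo *et al.* [4] treated it variationally. Zhang and Yi [5] solved it numerically and found that interactions lower the entropy of the uniform gas. Baillie and Blakie [6] computed the entropy and heat capacity in a trap. They found numerically that flattening the trap cools the gas, attributed anisotropic correlations to exchange, and justified a Hartree theory by its closeness to HF. Later refinements [7] and the analysis in Ref. [2] remain at the HF level.

However, the angular average of the dipolar interaction vanishes. The exchange energy therefore starts at second order, the same order as the correlation energy. For the ground state, Liu and Yin [8] and Krieg *et al.* [9] evaluated the second-order terms by Monte Carlo integration, and Shi [10] has applied Fermi hypernetted-chain theory to shielded molecules. At high temperature, Daily and Blume [11] studied the second virial coefficient in a spherical trap using first-Born scattering lengths. They left open a consistent second-order calculation, the higher coefficients, and anisotropic traps. We know of no treatment that includes correlations between these two temperature limits.

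In this paper we give such a treatment. Section II derives the grand potential, Eq. (11). Section III obtains its thermodynamic consequences, compares them with published values, and analyzes mechanical cooling and pair correlations. The Appendix contains the integrals and inequalities.

## II. Theory

### A. Formalism

We consider identical fermions polarized along a unit vector $\mathbf e$, with interaction

$$U_{dd}(\mathbf x)=\frac{C}{4\pi}\frac{1-3(\hat{\mathbf x}\cdot\mathbf e)^2}{|\mathbf x|^3},\qquad V(\mathbf q)=C\left[(\hat{\mathbf q}\cdot\mathbf e)^2-\tfrac13\right] \tag{1}$$

in position and momentum space. The trap is $U=\frac12\sum_i\omega_i^2x_i^2$. We set $\hbar=m=k_B=(\omega_x\omega_y\omega_z)^{1/3}=1$, and define

$$T_F=(6N)^{1/3},\quad \lambda_{dB}=\sqrt{2\pi/T},\quad \epsilon=\frac{Ck_F}{6\pi^2},\quad y=\frac{C}{4\pi\lambda_{dB}}.$$

In the trap $k_F=\sqrt{2T_F}$, so $\epsilon=0.4045D_t$ in terms of the coupling $D_t=N^{1/6}C/4\pi$ of Ref. [6]. For the uniform gas $k_F=(6\pi^2n)^{1/3}$.

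We make two approximations. The first is the semiclassical approximation of Refs. [6, 8]. If $P(\mu)$ is the pressure of the uniform gas without the $\mathbf q=0$ interaction term, then

$$\Omega=-\int d\mathbf x\left[P(\mu-U-\Phi)+\tfrac12n\Phi\right],\quad n=P'(\mu-U-\Phi),\quad \Phi=U_{dd}*n. \tag{2}$$

The second is perturbation theory in $C$ about the normal state, which requires $C\max(k_F,\sqrt T)/4\pi$ to be small. As usual this is a formal expansion, and we do not bound its remainder. Short-range $p$-wave interactions are not included. The terms through $C^2$ are evaluated without further approximation.

We write $\int_{\mathbf k}=\int d\mathbf k/(2\pi)^3$, $z=e^{\mu/T}$ and $f=[e^{k^2/2T}/z+1]^{-1}$, with $f'$ the derivative with respect to energy. The Legendre polynomials are $\mathcal P_L$. In perturbative formulas $P_0$, $n=\partial_\mu P_0$ and $\chi=\partial_\mu n$ refer to the ideal gas.

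### B. Uniform gas

The first-order pressure vanishes because $f$ is isotropic. At second order $P=P_0+P_x+P_c$, with the standard expressions [12]

$$P_x=\frac12\int_{\mathbf k}(-f')\left[\int_{\mathbf k'}V(\mathbf k-\mathbf k')f(k')\right]^2, \tag{3}$$

$$P_c=\frac18\int_{\mathbf k_1,\mathbf q,\mathbf q'}[V(\mathbf q)-V(\mathbf q')]^2\,\frac{f_1f_2(1-f_3)(1-f_4)-f_3f_4(1-f_1)(1-f_2)}{\Delta}. \tag{4}$$

Here $\mathbf k_3=\mathbf k_1+\mathbf q$, $\mathbf k_4=\mathbf k_1+\mathbf q'$ and $\mathbf k_2=\mathbf k_1+\mathbf q+\mathbf q'$. The energy denominator is $\Delta=-\mathbf q\cdot\mathbf q'$. HF theory retains the exchange term $P_x$ and drops the correlation term $P_c$.

Neither term depends on $\mathbf e$, so we average over it. This gives

$$\overline{V(\mathbf q)V(\mathbf q')}=\tfrac4{45}C^2\mathcal P_2(c),\qquad \overline{[V(\mathbf q)-V(\mathbf q')]^2}=\tfrac4{15}C^2(1-c^2),$$

where $c=\hat{\mathbf q}\cdot\hat{\mathbf q}'$. The quartic products of $f$ in Eq. (4) cancel. Relabeling the others gives the principal value

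$$P_c=\frac{C^2}{15}\,\mathrm{PV}\!\int f_1f_2(1-2f_3)\,\frac{1-c^2}{\Delta}.$$

In the term $f_1f_2$, the integral over the outgoing relative momentum equals $|\mathbf k_1-\mathbf k_2|/16$ (Appendix 1). In the term $f_1f_2f_3$, put $\mathbf a=\mathbf k_1-\mathbf k_3$ and $\mathbf b=\mathbf k_2-\mathbf k_3$. Then

$$\frac{1-c^2}{\Delta}=\frac1{\mathbf a\cdot\mathbf b}-\frac{\mathbf a}{a^2}\cdot\frac{\mathbf b}{b^2}.$$

The first part has the form of a contact interaction, and the second factorizes. We obtain

$$P_x=\tfrac2{45}C^2X_2,\qquad P_c=C^2\left[\frac M{240}-\frac2{15}(J-B)\right], \tag{5}$$

where

$$M=\int_{\mathbf k_1,\mathbf k_2}f_1f_2\,|\mathbf k_1-\mathbf k_2|,\qquad J=\int_0^\infty\!\!\int_0^\infty ds\,dt\;\chi(\mu-s)\chi(\mu-t)\chi(\mu-s-t), \tag{6}$$

$$B=\int_{\mathbf k}f\,|\mathbf E|^2,\qquad \mathbf E(\mathbf k)=\int_{\mathbf k'}f(k')\frac{\mathbf k-\mathbf k'}{|\mathbf k-\mathbf k'|^2}, \tag{7}$$

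$$X_L=\int_{\mathbf k}(-f')S_L^2,\qquad S_L(k)=\int_{\mathbf k'}f(k')\,\mathcal P_L\!\left(\frac{\hat{\mathbf k}\cdot(\mathbf k-\mathbf k')}{|\mathbf k-\mathbf k'|}\right). \tag{8}$$

By the addition theorem, $X_L=\int(-f_3')f_1f_2\,\mathcal P_L(\hat{\mathbf a}\cdot\hat{\mathbf b})$. The form given for $J=\mathrm{PV}\int f_1f_2f_3/\mathbf a\cdot\mathbf b$ is derived in Appendix 2. Its fugacity series is the one found by Huang, Yang and Luttinger for hard spheres [13]. No principal value remains in Eqs. (6)–(8).

### C. Trapped gas

Let $\Phi_1$ be the direct potential of the ideal-gas density. Expanding Eq. (2) gives

$$\Omega=-\int d\mathbf x\left[P_0-\tfrac12n\Phi_1+\tfrac12\chi\Phi_1^2+P_x+P_c\right].$$

The volume-preserving map $x_i\to\omega_ix_i$ makes the trap spherical. It turns $V$ into $C\kappa$, where

$$\kappa(\hat{\mathbf q})=\frac{(\sum_ie_i\omega_iq_i)^2}{\sum_i\omega_i^2q_i^2}-\frac13. \tag{9}$$

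Let $\kappa_0$ be the angular mean of $\kappa$. Let $W_L$ be the mean square of its spherical-harmonic component of degree $L$. Only even $L$ occur, and $W_0=\kappa_0^2$.

For a cylindrical trap with axis $\mathbf e$ and aspect ratio $\lambda=\omega_z/\omega_\rho$, we have $\kappa=\lambda^2u^2/[1+(\lambda^2-1)u^2]-\frac13$ with $u=\hat q_z$, and $W_L=(2L+1)(\int_0^1\kappa\mathcal P_L\,du)^2$. Thus $\kappa_0$ increases strictly from $-\frac13$ to $\frac23$ with $\lambda$. A spherical trap has only $W_2=4/45$.

The scaled ideal density is isotropic, so $\int n\Phi_1=C\kappa_0\int n^2$. The next term is nonlocal, but in a harmonic trap it equals the integral of a local, exchange-like quantity (Appendix 2):

$$\int d\mathbf x\,\chi\Phi_1^2=C^2\sum_LW_L\int d\mathbf x\,X_L. \tag{10}$$

This gives our main result,

$$\boxed{\;\Omega=-\int d\mathbf x\left[P_0-\frac C2\kappa_0n^2+\frac{C^2}2\sum_LW_LX_L+P_x+P_c\right].\;} \tag{11}$$

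Every function is evaluated for the uniform ideal gas at chemical potential $\mu-U(\mathbf x)$, so no self-consistent iteration is needed. Dropping $P_c$ gives HF theory through second order. Dropping $P_x$ as well gives Hartree theory.

If $\Omega_j$ is the term of order $C^j$, the free energy at fixed $N$ is $F=F_0+\Omega_1+\Omega_2+(\partial_\mu\Omega_1)^2/(2\int d\mathbf x\,\chi)$. The corrections are evaluated at the ideal-gas chemical potential.

## III. Results

### A. Thermal properties

#### 1. Direct, exchange and correlation terms

Appendix 4 proves that, at every density and temperature,

$$P_c>1.39\,P_x. \tag{12}$$

Equation (15) below shows that $P_c/P_x=4.34$ at $T=0$. The ratio diverges as $1/z$ at high temperature, because $P_c\propto z^2$ while $P_x\propto z^3$. The second-order error of HF theory in $\Omega$ is therefore always larger than its difference from Hartree theory. Agreement between the two theories does not establish the accuracy of either.

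In a spherical trap the direct term of Eq. (11) equals the exchange term at every temperature. This explains the near coincidence of the direct and exchange energies in Fig. 2 of Ref. [6]. In that geometry HF theory recovers 32% of the interaction free energy at $T=0$, and never more than 59%.

#### 2. Virial coefficients

Write $-\Omega=T^4\sum_\nu[(-1)^{\nu+1}\nu^{-4}+\Delta b_\nu]z^\nu$. The Gaussian averages of Appendix 2 give

$$\begin{aligned}\Delta b_\nu=\frac{(-1)^\nu}{\nu^{3/2}}\Bigg\{&\sum_{j_1+j_2=\nu}\left[-\frac{\kappa_0y}{(j_1j_2)^{3/2}}+\frac{2\pi\sqrt\nu\,y^2}{15(j_1j_2)^2}\right]\\&-y^2\!\!\sum_{j_1+j_2+j_3=\nu}\frac{j_3}{(j_1j_2j_3)^{3/2}}\left[2\sum_LW_LG_L+\frac8{45}G_2-\frac8{15}(\varphi\cot\varphi-\cos^2\varphi)\right]\Bigg\}.\end{aligned} \tag{13}$$

All $j_i\ge1$, and $\sin^2\varphi=j_1j_2/[(j_1+j_3)(j_2+j_3)]$. The elementary functions $G_L(\varphi)$ are given in Eq. (A2). In particular $G_0=1$ and $G_2=1-3\cot^2\varphi+3\varphi\cot^3\varphi$.

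The first case is

$$\Delta b_2=-\frac{\kappa_0}{2\sqrt2}\,y+\frac\pi{15}\,y^2. \tag{14}$$

The $y^2$ term is absent from HF theory. In a spherical trap it is the leading term, and there $\Delta b_3=3^{-3/2}(17\sqrt3\pi-110)y^2/45$.

The first-Born pseudopotential of Ref. [11] gave a negative $\Delta b_2$ for a spherical trap at high temperature. Equation (14) is positive, as the Peierls-Bogoliubov inequality requires when the first-order term vanishes. The second Born term, omitted there, contributes at the same order.

The coefficients of the uniform pressure $P\lambda_{dB}^3/T$ follow from Eq. (13) by deleting $\nu^{-3/2}$ and setting $\kappa_0=W_L=0$. They begin with $2\sqrt2\pi y^2/15$ and $(\sqrt3\pi/9-46/45)y^2$.

#### 3. Chemical potential

At low temperature put $k=\sqrt{2\mu}$, $\bar n=k^3/6\pi^2$ and $\tau=\pi^2T^2/6k^4$. Appendix 3 gives, up to $o(T^2)$,

$$P_x=\frac{C^2\bar n^3}{k^2}\left[\frac1{30}-\frac\tau{12}\right],\qquad P_c=\frac{C^2\bar n^3}{k^2}\left[\frac{3(4\pi^2+16\ln2+17)}{1400}+\left(\frac{\pi^2}{10}+\frac{18\ln2}5+\frac3{40}\right)\tau\right]. \tag{15}$$

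The $T=0$ limit provides a check. For the uniform gas it gives $\mu=\frac12k_F^2(1-0.208u^2)$ with $u=2\epsilon$, and Krieg *et al.* [9] found the coefficient $0.21$ numerically. In the units of Ref. [8] our correlation energy has coefficient $-1.50$ rather than the $-0.66$ reported there, so our result supports Ref. [9].

For the trap, write the whole $C^2$ part of the integrand in Eq. (11) as $(C^2\bar n^3/k^2)(a_0+a_2\tau)$. The coefficients are those of $P_x+P_c$ in Eq. (15), plus $\frac32\sum_LW_Ls_L^2$ for $a_0$ and $\frac32\sum_LW_L\zeta_L$ for $a_2$. The numbers $s_L$ and $\zeta_L$ are given in Eq. (A6). With $\eta=256\kappa_0/35\pi$, we find at $T=0$

$$\frac\mu{T_F}=1+\frac{\eta\epsilon}3+\left(\frac5{18}\eta^2-\frac{35}{24}a_0\right)\epsilon^2. \tag{16}$$

Table I shows that truncating Eq. (16) reproduces the numerical Hartree and HF values of Ref. [6] to about $10^{-3}$. The correlation shift is more than four times the difference between them.

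**Table I.** $\mu/T_F$ at $D_t=0.5$ from Eq. (16). Values in parentheses are from Table II of Ref. [6], at $T=0.01T_F$.

| $\lambda$ | Hartree | HF | With correlations |
|---|---|---|---|
| 0.1 | 0.948 (0.947) | 0.946 (0.945) | 0.937 |
| 1 | 0.998 (0.998) | 0.996 (0.996) | 0.987 |
| 10 | 1.075 (1.076) | 1.073 (1.074) | 1.064 |

#### 4. Entropy and heat capacity

For the uniform gas at fixed density, the interaction free energy density is $-(P_x+P_c)$, evaluated at the ideal chemical potential $\mu=\frac12k_F^2-k_F^2\tau$. As $T\to0$, Eq. (15) then gives, relative to the ideal entropy $S_{\rm id}$,

$$\frac S{S_{\rm id}}=1+\left[-\frac{19}{180}+\left(\frac{\pi^2}{75}+\frac{28\ln2}{25}-\frac3{50}\right)\right]\epsilon^2=1+(-0.106+0.848)\epsilon^2. \tag{17}$$

The first number comes from exchange and the second from correlations. The total is $0.186u^2$. This agrees with the shift $0.19u^2$ in the density of states implied by the Fermi surface and velocity in Eqs. (44) and (48) of Ref. [9].

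At high temperature $P_x\propto n^3/T$ lowers the entropy, whereas the dominant term $P_c=\sqrt2C^2n^2/60\lambda_{dB}$ raises it. **In both limits interactions raise the entropy of the uniform gas**, opposite to the HF prediction [5].

In the trap, as $T\to0$,

$$S=\pi^2N\frac T{T_F}\left[1+\frac38\eta\epsilon+\left(\frac{61}{144}\eta^2+\frac{2a_2-35a_0}{12}\right)\epsilon^2\right]. \tag{18}$$

The heat capacity $T\partial_TS$ has the same leading term. In a spherical trap the relative shift is $-0.052\epsilon^2$, compared with $-0.222\epsilon^2$ in HF theory.

#### 5. Mechanical cooling

The terms $P_x$ and $P_c$ in Eq. (11) do not depend on the trap shape. Through second order, the temperature change on adiabatically deforming the trap is therefore that of Hartree theory. The cooling mechanism of Ref. [6] survives the inclusion of correlations.

To find its sign at all temperatures, consider Hartree theory with a local potential $\Phi=gn$. This model describes two situations.

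1. It describes any trap to first order in $C$, with $g=C\kappa_0$. The grand potential agrees by Eq. (11). The central density agrees because $\Phi_1(\mathbf 0)=C\kappa_0n(\mathbf 0)$.
2. It describes the limits $\lambda\to0$ and $\lambda\to\infty$ of Hartree theory at any $C$, with $g=-C/3$ and $g=2C/3$. In these limits $\kappa$ tends to a constant for almost every direction.

In both situations flattening the trap increases $g$. We now prove the following statement.

*Follow an adiabat from $g=0$, in either direction, at fixed $N$, $S>0$ and mean trap frequency. As long as $1+g\chi>0$ at the trap center, both $T$ and the peak phase-space density $n(\mathbf 0)\lambda_{dB}^3$ are strictly decreasing functions of $g$.*

Let $\xi$ be the logarithm of the local fugacity, and let $F_\alpha(\xi)=-\mathrm{Li}_\alpha(-e^\xi)$, so that $n\lambda_{dB}^3=F_{3/2}$. The ideal entropy density $s$ satisfies

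$$s_n\equiv\left(\frac{\partial s}{\partial n}\right)_T=\frac{3F_{3/2}}{2F_{1/2}}-\xi,\qquad \frac{ds_n}{d\xi}=\frac12-\frac{3n\,\partial_\mu\chi}{2\chi^2}<0,$$

where the inequality is Eq. (A8).

*Temperature.* Differentiating the equilibrium condition at fixed $N$ and $g$ gives

$$(\chi^{-1}+g)\,\partial_Tn=s_n+\partial_T\mu.$$

The right side decreases with $n$, and $\int\partial_Tn=0$. Hence $\partial_Tn$ changes sign once, at some density $n_*$, and is negative for $n>n_*$. Since $\partial_gF=\frac12\int n^2$,

$$\partial_gS=-\int(n-n_*)\,\partial_Tn>0,\qquad \partial_TS=\int\left[(\partial_Ts)_n+(\chi^{-1}+g)(\partial_Tn)^2\right]>0.$$

Therefore $dT/dg<0$ along the adiabat.

*Degeneracy.* Put $\gamma=g/T\lambda_{dB}^3$ and $h(\xi)=\xi+\gamma F_{3/2}(\xi)$, and let $\xi_0$ be the central value of $\xi$. The equilibrium condition is $U=T[h(\xi_0)-h(\xi)]$. The region where the log-fugacity exceeds $\xi$ thus has volume

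$$\mathcal V\propto T^{3/2}[h(\xi_0)-h(\xi)]^{3/2}.$$

Integrating over these regions shows that $S/N$ is the mean of $s_n$ with weight $F_{1/2}\mathcal V\,d\xi$ on $\xi<\xi_0$. It depends only on $\xi_0$ and $\gamma$. Its partial derivatives are the covariances of $s_n$ with

$$\partial_{\xi_0}\ln\mathcal V=\frac32\,\frac{h'(\xi_0)}{h(\xi_0)-h(\xi)},\qquad \partial_\gamma\ln\mathcal V=\frac32\,\frac r{1+\gamma r},\qquad r=\frac{F_{3/2}(\xi_0)-F_{3/2}(\xi)}{\xi_0-\xi}.$$

Both functions increase with $\xi$, the first because $h'>0$ and the second because $F_{3/2}$ is convex. Since $s_n$ decreases, both covariances are negative. Thus $d\xi_0/d\gamma<0$ along the adiabat.

Finally, $N/T^3$ also depends only on $\xi_0$ and $\gamma$. If $d\gamma/dg$ vanished somewhere, $dT/dg$ would vanish there too, which we have excluded. As $d\gamma/dg>0$ at $g=0$, it is positive throughout. Hence $d\xi_0/dg<0$, which completes the proof.

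For example, at low temperature the central Fermi energy is $E_F(\mathbf 0)=\mu-2\kappa_0\epsilon T_F$. To first order, Eqs. (16) and (18) give

$$\delta\ln T=-\frac{96}{35\pi}\,\epsilon\,\delta\kappa_0,\qquad \delta\ln\frac T{E_F(\mathbf 0)}=\left(2-\frac{544}{105\pi}\right)\epsilon\,\delta\kappa_0=0.35\,\epsilon\,\delta\kappa_0. \tag{19}$$

Flattening the trap makes the cloud colder but its center less degenerate. To gain degeneracy one should elongate the trap instead. The mean field acts like the change in the functional form of the trap used by Pinkse *et al.* [14] to alter phase-space density.

### B. Pair correlations

Expand the pair correlation function of the uniform gas as $g^{(2)}(\mathbf r)=\sum_Lg_L(r)\mathcal P_L(\hat{\mathbf r}\cdot\mathbf e)$. By Eq. (1), the interaction energy density is $-(Cn^2/5)\int g_2\,dr/r$. By the Hellmann-Feynman theorem it also equals $-C\partial_CP=-2(P_x+P_c)$. To leading order,

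$$\int_0^\infty\frac{dr}r\,g_2(r)=\frac{10\,(P_x+P_c)}{Cn^2}. \tag{20}$$

The HF factorization used in Ref. [6] keeps only $P_x$. By Eqs. (12) and (15), it captures 19% of this measure of anisotropy at $T=0$ and less than 42% at any temperature. In the nondegenerate regime the HF value vanishes with the density, whereas Eq. (20) tends to the density-independent value $2\sqrt2\pi y/3$.

## IV. Conclusions and outlook

We have obtained the complete second-order thermodynamics of the harmonically trapped dipolar Fermi gas at all temperatures. The correlation term always exceeds the exchange term, so it should be included whenever exchange matters for thermodynamics. Mechanical cooling survives its inclusion, but reduces the peak degeneracy in the regimes we have analyzed.

Two questions remain open. We have not proved the cooling statement at finite aspect ratio beyond first order. Also, at $D_t=1$ the parameter $Ck_F/4\pi$ is about 2, so third-order correlation terms will be needed for quantitative work at such couplings.

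## Appendix: Analytical methods

Throughout, $\ell(x)=\ln|(1+x)/(1-x)|$.

### 1. Two-body integral

Let $k$ and $k'=kx$ be the incoming and outgoing relative momenta, and let $u$ be the cosine of the angle between them. Then $\Delta=k^2(x^2-1)$ and $c^2=(x^2-1)^2/[(x^2+1)^2-4x^2u^2]$. Averaging over $u$ gives

$$\mathrm{PV}\!\int_{\mathbf k'}\frac{1-c^2}\Delta=\frac k{2\pi^2}\,\mathrm{PV}\!\int_0^\infty dx\left[\frac1{x^2-1}+\left(1-\frac{x\ell}2\right)+\frac{x\ell}{1+x^2}\right].$$

The first term integrates to zero. So does the second, whose antiderivative is $x/2-(x^2-1)\ell/4$. Substituting $x\to1/x$ for $x>1$ turns the third into $\int_0^1\ell\,dx/x=\pi^2/4$. The result is $k/8=|\mathbf k_1-\mathbf k_2|/16$.

### 2. Gaussian averages

For $|z|<1$ expand $f=\sum_j(-1)^{j+1}z^je^{-jk^2/2T}$. In the term $(j_1,j_2,j_3)$ of a threefold product, $\mathbf a$ and $\mathbf b$ are jointly Gaussian. Their component variances are $T(1/j_1+1/j_3)$ and $T(1/j_2+1/j_3)$, and their covariance is $T/j_3$. The correlation coefficient is therefore $\sin\varphi$, with $\varphi$ as in Eq. (13). The product of the standard deviations is $T/(j_3\sin\varphi)$. We need three averages, which we state for unit variances.

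First, the characteristic function of $\mathbf a\cdot\mathbf b$ gives

$$\left\langle\mathrm{PV}\frac1{\mathbf a\cdot\mathbf b}\right\rangle=\mathrm{Im}\int_0^\infty\frac{dt}{(1-2it\sin\varphi+t^2\cos^2\varphi)^{3/2}}=\mathrm{Im}\,e^{i\varphi}=\sin\varphi.$$

Second, writing $a^{-2}=\frac12\int_0^\infty e^{-sa^2/2}ds$, and likewise for $b^{-2}$, gives

$$\left\langle\frac{\mathbf a\cdot\mathbf b}{a^2b^2}\right\rangle=\frac{3\sin\varphi}4\int_0^\infty\!\!\int_0^\infty\frac{ds\,dt}{(1+s+t+st\cos^2\varphi)^{5/2}}=\frac{1-\varphi\cot\varphi}{\sin\varphi}. \tag{A1}$$

Third, integrating over the lengths $a$ and $b$ shows that $u=\hat{\mathbf a}\cdot\hat{\mathbf b}$ has probability density $\pi^{-1}\cos^3\varphi\,H''(u\sin\varphi)$. Here

$$H(x)=\int_0^\infty\!\!\int_0^\infty da\,db\;e^{-(a^2+b^2-2xab)/2}=\frac{\pi/2+\arcsin x}{\sqrt{1-x^2}}.$$

For even $L$ only the even part of $H$ contributes, so

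$$G_L\equiv\langle\mathcal P_L(u)\rangle=\cos^3\varphi\int_0^1du\,\mathcal P_L(u)\,\frac{1+2u^2\sin^2\varphi}{(1-u^2\sin^2\varphi)^{5/2}}. \tag{A2}$$

With $\nu=j_1+j_2+j_3$, these averages give

$$\{X_L,\,J,\,B\}=\frac1{T\lambda_{dB}^9}\sum_{j_1,j_2,j_3}\frac{(-1)^{\nu+1}z^\nu j_3}{(j_1j_2j_3)^{3/2}}\,\{G_L,\ \sin^2\varphi,\ 1-\varphi\cot\varphi\}. \tag{A3}$$

Similarly, $M=4\lambda_{dB}^{-7}\sum(-z)^{j_1+j_2}\sqrt{j_1+j_2}/(j_1j_2)^2$. Integration over the trap multiplies each term of order $z^\nu$ by $(2\pi T/\nu)^{3/2}$, which yields Eq. (13).

The coefficient in the series for $J$ is $(j_1j_2j_3)^{-1/2}/[(j_1+j_3)(j_2+j_3)]$. Writing the two factors in the denominator as exponential integrals gives Eq. (6).

To prove Eq. (10), expand $\chi$ and the two densities in $\chi\Phi_1^2$ in the same way. Fourier transform the densities, with wavevectors $\mathbf a$ and $\mathbf b$. Integration over $\mathbf x$ leaves $C^2\kappa(\hat{\mathbf a})\kappa(\hat{\mathbf b})$ averaged with the weight

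$$\exp\left\{-\frac T2\left[\frac{a^2}{j_1}+\frac{b^2}{j_2}+\frac{|\mathbf a-\mathbf b|^2}{j_3}\right]\right\}.$$

This Gaussian has the same correlation coefficient $\sin\varphi$. It is rotationally invariant, so the average is $C^2\sum_LW_LG_L$. The normalization is fixed by the case $\kappa=1$, where both sides of Eq. (10) equal $C^2\int\chi n^2$. The two series therefore agree term by term.

All these integrals are analytic in $z$ away from $(-\infty,-1]$, since $f$ is analytic there and is smooth with Gaussian decay. For $J$, the principal value is a Hilbert transform of such a function. Equations (6) and (10) therefore extend to all $z>0$.

### 3. Low temperatures

We write $f$ as a superposition of Fermi spheres,

$$f(k)=\int w(dp)\,\theta(p-k),\qquad w(dp)=-\frac{df}{dp}\,dp,\qquad \int w\le1. \tag{A4}$$

Each of $M$, $J$, $B$ and $X_L$ is then an average of a kernel depending on two or three Fermi energies $\mu_i=p_i^2/2$. Its Sommerfeld expansion is obtained by applying $1+(\pi^2T^2/6)\sum_i\partial_{\mu_i}^2$ at equal $\mu_i$. We write the result as $(\bar n^3/k^2)(Z^{(0)}+\tau Z^{(2)})$ and evaluate it at unit Fermi momentum.

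**$M$.** The mean distance from a point at radius $x\le1$ to the points of the unit ball is $d(x)=\frac34+\frac{x^2}2-\frac{x^4}{20}$. Hence

$$M^{(0)}=6\pi^2\cdot\tfrac{36}{35},\qquad M^{(2)}=6\pi^2\cdot6\,[d(1)+d'(1)]=72\pi^2.$$

**$J$.** The kernel is proportional to

$$I=\int_0^\infty\!\!\int_0^\infty ds\,dt\,[(\mu_1-s)_+(\mu_2-t)_+(\mu_3-s-t)_+]^{1/2}.$$

Subscripts will denote derivatives at $\mu_i=1$. Integrating a total $s$ derivative gives

$$(\partial_1+\partial_3)I=\sqrt{\mu_1}\int_0^\infty dt\,[(\mu_2-t)_+(\mu_3-t)_+]^{1/2}.$$

Therefore $I_{11}+I_{13}=\frac14$ and $I_{12}+I_{23}=I_{13}+I_{33}=\frac12$. By symmetry $I_{13}=I_{23}$ and $I_{11}=I_{22}$. Polar coordinates for $(\sqrt{1-s},\sqrt{1-t})$ give

$$I_{12}=\tfrac23\int_0^{\pi/4}\tan^3\theta\,d\theta=\tfrac13(1-\ln2).$$

It follows that $\sum_iI_{ii}=\frac12-\ln2$. Homogeneity gives $\frac{35}4I=\sum_{ij}I_{ij}=(11-2\ln2)/6$. Restoring the prefactor $27/4$, and noting that $\mu=\frac12$, we find

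$$J^{(0)}=\tfrac9{70}(11-2\ln2),\qquad J^{(2)}=27\left(\tfrac12-\ln2\right).$$

These reproduce the Huang-Yang energy and the Galitskii effective mass of the contact gas [15].

**$B$.** A sphere of radius $p$ gives $|\mathbf E|=p^2e(k/p)/6\pi^2$, where

$$e(x)=\frac38\left[\frac{1+x^2}x-\frac{(1-x^2)^2}{2x^2}\,\ell(x)\right].$$

We have $e(1)=\frac34$ and $e'(1)=0$. Also $\partial_\mu^2[p^2e(x/p)]=\frac32(2x-\ell)/x^2$ at $p=1$. Thus

$$B^{(0)}=3\int_0^1x^2e^2dx=\frac{27}{16}-\frac{9\pi^2}{70},\qquad B^{(2)}=9\int_0^1e\,(2x-\ell)\,dx+\frac{27}{16}=\frac{225}{16}-\frac{3\pi^2}2.$$

Here we used, on $[0,1]$, that $\int x^j\ell=\frac{\pi^2}4,1,\frac23,\frac{23}{45}$ for $j=-1,1,3,5$. We also used $\int\ell^2/x^2=2\pi^2/3$ and

$$(2j+1)\int x^{2j}\ell^2=\frac{\pi^2}3+4\sum_{0\le i<j}\int x^{2i+1}\ell.$$

Similar ground-state integrals occur for iterated pion exchange in nuclear matter [16].

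**$X_L$.** For a sphere of radius $p$, integration along rays from $\mathbf k$ gives

$$6\pi^2S_L(k;p)=\int_0^1du\,\mathcal P_L(u)\,R\,(R^2+3k^2u^2),\qquad R=(p^2-k^2+k^2u^2)_+^{1/2}. \tag{A5}$$

At $k=p=1$ this function and its first two derivatives with respect to $p^2/2$ are

$$s_L=4\int_0^1u^3\mathcal P_L\,du,\qquad s_L'=6\int_0^1u\,\mathcal P_L\,du,\qquad s_L''=3\mathcal P_L(0).$$

For the last value, note that the constant $\mathcal P_L(0)$ contributes exactly $\mathcal P_L(0)p^3$ to Eq. (A5). The remainder of $\mathcal P_L$ is $O(u^2)$, and the second derivative of its contribution vanishes as $k\to p$.

By homogeneity, the first two $k$ derivatives are $3s_L-s_L'$ and $6s_L-3s_L'+s_L''$. The kernel of $X_L$ is $p_3S_L(p_3;p_1)S_L(p_3;p_2)/2\pi^2$. Hence

$$X_L^{(0)}=3s_L^2,\qquad X_L^{(2)}=3\zeta_L,\qquad \zeta_L=35s_L^2-20s_Ls_L'+2s_L'^2+4s_Ls_L''. \tag{A6}$$

In particular $s_0=1$, $s_2=\frac12$, $s_4=\frac1{16}$, $\zeta_0=5$ and $\zeta_2=-\frac58$. Inserting these results in Eq. (5) gives Eq. (15).

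**Trap integrals.** The local Fermi momentum is $\sqrt{2\mu(1-r^2)}$, with $r$ the scaled radius. The integrals $\int_0^1r^2(1-r^2)^{j/2}dr$ equal $\frac2{15},\frac\pi{32},\frac{16}{315},\frac{7\pi}{512}$ for $j=2,3,6,7$. With $\epsilon_\mu=C\sqrt{2\mu}/6\pi^2$, Eq. (11) gives as $T\to0$

$$N=\frac{\mu^3}6\left[1-\eta\epsilon_\mu+\frac{35}8a_0\epsilon_\mu^2\right],\qquad S=\frac{\pi^2T\mu^2}6\left[1-\frac7{24}\eta\epsilon_\mu+\frac{a_2}6\epsilon_\mu^2\right]. \tag{A7}$$

Eliminating $\mu$ yields Eqs. (16) and (18).

### 4. Comparison of correlation and exchange

As functions of $\mu$, the quantities $P_0$, $n$, $\chi$ and $\partial_\mu\chi$ are convolutions of the logistic density with multiples of $\varepsilon_+^{5/2}$, $\varepsilon_+^{3/2}$, $\varepsilon_+^{1/2}$ and $\varepsilon_+^{-1/2}$. For $T>0$, the Cauchy-Schwarz inequality gives

$$n\,\partial_\mu\chi>\chi^2/3. \tag{A8}$$

A convolution of log-concave functions is log-concave [17], so $P_0$ and $\chi$ are log-concave. In particular $P_0\chi\le n^2$. We now bound the four integrals in units of $\chi n^2$.

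**$M$.** The angular mean of $|\mathbf k_1-\mathbf k_2|$ is $k_>+k_<^2/3k_>$, which increases in both arguments. Since $f\le1$, the Fermi sphere minimizes $M$ at given density, so $M\ge\frac{36}{35}n^2k_F$. Hölder's inequality applied to Eq. (A4) gives $\chi\le k_F/2\pi^2$. Thus

$$M\ge\tfrac{72\pi^2}{35}\,\chi n^2.$$

**$J$.** Log-concavity gives $\chi(\mu)\chi(\mu-s-t)\le\chi(\mu-s)\chi(\mu-t)$. Hence $J\le(\int_{-\infty}^\mu\chi^2)^2/\chi$. Equation (A8) implies $\partial_\mu(n\chi)\ge\frac43\chi^2$, so

$$J\le\tfrac9{16}\,\chi n^2.$$

**$B$.** Symmetrizing Eq. (7) gives $\int_{\mathbf k}f\,\mathbf k\cdot\mathbf E=n^2/2$. Also $\int_{\mathbf k}fk^2=3P_0$. By the Cauchy-Schwarz inequality,

$$B\ge\frac{n^4}{12P_0}\ge\frac{\chi n^2}{12}.$$

**$X_2$.** Equation (A5) gives $S_2(k;p)=p^3\sigma(k/p)/6\pi^2$, with the known exchange function [9, 18]

$$\sigma(x)=\frac1{16}\left[8+3x^2-\frac3{x^2}+\frac{3(1-x^2)^3}{2x^3}\,\ell(x)\right].$$

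This function satisfies $\sigma(x)+\sigma(1/x)=1$. For $x\le1$,

$$\sigma=\frac35x^2-\sum_{j\ge3}\frac{9x^{2j-2}}{(2j+1)(2j-1)(2j-3)(2j-5)}$$

is concave in $x^2$, and $\sigma'(1)=\frac34>0$. Thus $\sigma$ increases from 0 to 1 on $(0,\infty)$.

Let $p_1,p_2,p_3$ be independent, each with probability proportional to $p\,w(dp)$, and put $\sigma_{ij}=\sigma(p_i/p_j)$. The ratio $S_2(k)/n$ is the mean of $\sigma(k/p)$ with the additional weight $p^2$. Removing this increasing weight can only raise the mean of a decreasing function of $p$. Therefore $X_2\le\chi n^2\langle\sigma_{12}\sigma_{13}\rangle$.

Since $\sigma_{ij}+\sigma_{ji}=1$, the identity that counts cyclic triples in a tournament applies:

$$\sigma_{12}\sigma_{13}+\sigma_{21}\sigma_{23}+\sigma_{31}\sigma_{32}=1-\sigma_{12}\sigma_{23}\sigma_{31}-\sigma_{21}\sigma_{32}\sigma_{13}\le1.$$

The three terms on the left have equal means, so $X_2\le\chi n^2/3$.

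Inserting the four bounds in Eq. (5) gives

$$P_c\ge\left(\frac{3\pi^2}{350}-\frac{23}{360}\right)C^2\chi n^2,\qquad P_x\le\frac2{135}\,C^2\chi n^2.$$

The ratio of the two constants is $1.397\ldots$, which proves Eq. (12).
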